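\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Deformations of generalized complex quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian fashion on a compact twisted generalized complex manifold $M$. We prove that the action survives every small deformation of $M$, and that every small deformation of a smooth quotient at level zero is the quotient of a deformation of $M$. These are nonlinear forms of equivariant formality and Kirwan surjectivity. We also prove that $M$ and all of its smooth quotients have the same Kuranishi space, up to smooth factors.
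\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $G$ act on a compact symplectic manifold $(M,\omega)$ with moment map $\mu$. Kirwan \cite{Ki84} proved that $H_G^*(M)$ surjects onto $H^*(M)$, and onto the cohomology of the quotient $M_0=\mu^{-1}(0)/G$ when this is smooth. In degree two these theorems have a geometric meaning. An equivariantly closed $2$-form is an invariant closed $2$-form together with a moment map, and by Moser's theorem a small deformation of a symplectic form is determined by its cohomology class. So the first surjection says that the action stays Hamiltonian when $\omega$ is deformed. The second says that every small deformation of $M_0$ comes from a deformation of $M$.

Generalized complex (GC) manifolds \cite{Hi03,Gu11} include both symplectic and complex manifolds, and their deformation theory resembles that of the latter. A compact GC manifold $X$ with $\sqrt{-1}$-eigenbundle $L$ has a \emph{Kuranishi space} $\Kur(X)$. This is the possibly singular and nonreduced germ cut out by a holomorphic map $H^2(L)\to H^3(L)$ between Lie algebroid cohomology groups. It parametrizes a family that contains every nearby GC structure up to equivalence. The deformation problem is now nonlinear, and a surjection in cohomology does not settle it.

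Lin and Tolman \cite{LT06} defined Hamiltonian actions and quotients for twisted GC manifolds (see also \cite{BCG07}). Nitta \cite{Ni09} proved that the components of the moment map are Morse--Bott, and deduced convexity theorems. Baird and Lin \cite{BL10} then proved equivariant formality for twisted de Rham cohomology, extending the generalized K\"ahler case \cite{Li07}. For tori they also proved Kirwan injectivity and surjectivity. As a possible application, they suggested that the deformation theory of a GC manifold should be closely related to that of its quotients, and they left the relation open. In this paper we determine it.

In the theorems below, $M$ is a compact connected $H$-twisted GC manifold with a Hamiltonian action of a compact connected Lie group $G$. We write $\J$ for the GC structure, $\mu$ for the moment map and $\alpha$ for the moment one form. We call such a triple a \emph{Hamiltonian structure}; the action and $H$ are kept fixed. Two GC structures are \emph{equivalent} if they are related by a diffeomorphism combined with a $B$-transform. Closeness refers to the $C^\infty$ topology.

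\begin{theorem}[Invariance of the Kuranishi space]\label{kur}
Let $X$ be one of the following GC manifolds:
\begin{itemize}
\item[(a)] a quotient $M_a=\mu^{-1}(\cO_a)/G$, where $\cO_a$ is a coadjoint orbit and $G$ acts freely on $\mu^{-1}(\cO_a)\neq\emptyset$;
\item[(b)] the set on which $\mu^\zeta$ attains its minimum, where $\zeta\in\g$ generates a circle.
\end{itemize}
Then there is an isomorphism of germs of complex spaces
\[
\Kur(M)\times\C^p\cong\Kur(X)\times\C^q,\qquad q-p=b_2(M)-b_2(X).
\]
\end{theorem}

\begin{theorem}[Stability of Hamiltonian actions]\label{stab}
Let $\mathcal U$ be a neighborhood of $(\J,\mu,\alpha)$. Every $H$-twisted GC structure on $M$ sufficiently close to $\J$ is equivalent to the GC structure of a Hamiltonian structure in $\mathcal U$.
\end{theorem}

\begin{theorem}[Nonlinear Kirwan surjectivity]\label{surj}
Suppose that $G$ acts freely on $\mu^{-1}(0)\ne\emptyset$, and let $\J_0$ be the $\tilde H$-twisted GC structure of the quotient $M_0$. Let $\mathcal U$ be a neighborhood of $(\J,\mu,\alpha)$. Every $\tilde H$-twisted GC structure on $M_0$ sufficiently close to $\J_0$ is equivalent to the quotient of a Hamiltonian structure in $\mathcal U$ with the same zero level.
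\end{theorem}

We assume no $\partial\bar\partial$-lemma, no generalized K\"ahler metric and no smoothness of the Kuranishi spaces. The type of $\J$ may jump, and $G$ may be nonabelian. At singular levels we prove only a formal version of Theorem \ref{surj}, namely Theorem \ref{sing}. The Hamiltonian hypothesis matters: the standard torus action on the complex manifold $\C P^2$ does not survive the deformation by a Poisson bivector that vanishes on a smooth cubic.

Deformations of the Hamiltonian structure are governed by an equivariant cohomology $H_G^*(M;L)$, which maps both to $H^*(L)$ and to the Lie algebroid cohomology of $M_0$. The standard way to lift deformations along such a map is to show that it is surjective in degree two and injective in degree three. Here injectivity is false. It fails already when a circle rotates the second factor of the product of an elliptic curve with a symplectic sphere.

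Our main observation is that no nonzero element of the kernel occurs as an obstruction. Restriction to the zero set $M^\zeta$ of each $\zeta\in\g$ gives a map
\[
\sigma_\zeta:H^3_G(M;L)\to H^1(L_{M^\zeta}).
\]
Morse theory shows that these maps detect the kernel (Theorems \ref{kirwan} and \ref{forget}). The maximum principle shows that they annihilate all obstructions (Proposition \ref{semi}). They thus play the role of Bloch's semiregularity map \cite{Bl72}.

The Morse theory follows Kirwan \cite{Ki84} and Atiyah--Bott \cite{AB83}, in the sheaf theoretic form of Kashiwara--Schapira \cite{KS90}. Hu and Wang \cite{HW25} have extended Kirwan's stratification to another nonsymplectic setting. The equivariant complex that we use is of the kind studied in \cite{Gi99,BCRR09}. Rigidity of moment maps for a \emph{fixed} Poisson structure is a different problem, treated in \cite{MMZ12}.

Section \ref{review} reviews GC deformations, moment maps and equivariant Lie algebroid cohomology. Section \ref{morse} contains the Morse theory. Section \ref{ham} constructs a family of Hamiltonian structures and studies its obstructions. Section \ref{main} proves the main theorems and gives an application. Appendix \ref{app} proves a criterion for a family of GC structures to be complete.

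\section{Review of generalized complex geometry}\label{review}

\subsection{Deformations}

Let $E=(TM\oplus T^*M)\otimes\C$, with projection $\rho:E\to T_\C M$, pairing $\langle X+a,Y+b\rangle=a(Y)+b(X)$, and bracket
\[
[X+a,Y+b]_H=[X,Y]+L_Xb-\iota_Yda+\iota_Y\iota_XH .
\]
The $\sqrt{-1}$-eigenbundle $L\subset E$ of $\J$ is a complex Lie algebroid, and the pairing identifies $\bar L$ with $L^*$. The complex $\Omega(L)=\Gamma(\wedge L^*)$, with differential $d_L$, is elliptic. With the Schouten bracket and a shift of degree it is a differential graded Lie algebra \cite{LWX97,Gu11}. For a function $h$ we have $dh=d_Lh+d_{\bar L}h$, with $d_Lh\in\Gamma(\bar L)$ and $d_{\bar L}h\in\Gamma(L)$, and $[h,c]=-\iota_{d_{\bar L}h}c$.

The maximal isotropic subbundles near $L$ are the graphs
\[
L_\epsilon=\{\hat l=l+\iota_l\epsilon\mid l\in L\},\qquad\epsilon\in\Omega^2(L).
\]
The \emph{curvature} $R(\epsilon)=d_L\epsilon+\frac12[\epsilon,\epsilon]$ is the Courant tensor of $L_\epsilon$:
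\begin{equation}\label{tensor}
R(\epsilon)(l_1,l_2,l_3)=\langle[\hat l_1,\hat l_2]_H,\hat l_3\rangle .
\end{equation}
For small $\epsilon$, the bundle $L_\epsilon$ defines a GC structure exactly when $R(\epsilon)=0$.

We recall Kuranishi's construction \cite{Ku65}. A \emph{holomorphic germ} with values in a space of sections will mean a power series with smooth coefficients that converges near the origin in each H\"older norm. Write $d=d_L$, let $\Pi$ be the harmonic projection and $\cG$ the Green operator, and identify cohomology classes with harmonic cochains. For small $v\in H^2(L)$, define
\begin{equation}\label{kuranishi}
x(v)=v-\tfrac12d^*\cG[x(v),x(v)],\qquad \Phi(v)=\Pi R(x(v)).
\end{equation}
Then $x$ is a holomorphic germ, and $x(v)$ is smooth for all small $v$ by elliptic regularity. Also $d^*x(v)=0$ and $\Pi x(v)=v$. The Hodge decomposition gives $R=\Phi+d^*\cG dR$ for $R=R(x(v))$, and the Bianchi identity gives $dR=-[x,R]$. Hence
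\begin{equation}\label{bianchi}
R(x(v))=P(v)\Phi(v),\qquad P(v)=(1+d^*\cG\operatorname{ad}_{x(v)})^{-1}.
\end{equation}
The Kuranishi space $\Kur(M)$ is the germ at $0$ of the complex space defined by $\Phi$.

\begin{theorem}[{\cite[Theorem 5.4]{Gu11}}]\label{gual}
Every GC structure sufficiently close to $\J$ is equivalent to $L_{x(v)}$ for some $v\in\Kur(M)$, and $v\to0$ as the structure tends to $\J$.
\end{theorem}

\subsection{Generalized moment maps}

\begin{definition}[\cite{LT06}]
An action of $G$ that preserves $H$ and $\J$ is \emph{Hamiltonian} if there are equivariant $\mu:M\to\g^*$ and $\alpha\in\Omega^1(M)\otimes\g^*$ such that $\J d\mu^\xi=-\xi_M-\alpha^\xi$ for all $\xi\in\g$, and $H+\alpha$ is equivariantly closed.
\end{definition}

The first condition says that
\[
e_\xi:=\xi_M+\alpha^\xi-\sqrt{-1}\,d\mu^\xi
\]
is a section of $L$. In fact $e_\xi=-2\sqrt{-1}\,d_{\bar L}\mu^\xi$. The second condition implies $[e_\xi,\cdot\,]_H=L_{\xi_M}$. The real Poisson structure $\beta=\rho\circ\J|_{T^*M}$ satisfies $\beta(d\mu^\xi)=-\xi_M$.

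For $\zeta\in\g$, let $T_\zeta$ be the closure of $\exp(\R\zeta)$ and let $G_\zeta$ be the centralizer of $\zeta$, which is connected. Let $M^\zeta$ be the zero set of $\zeta_M$.

\begin{proposition}[\cite{Ni09,BL10}]\label{nitta}\leavevmode
\begin{enumerate}
\item On a compact GC manifold, a function $h$ with $d_Lh=0$ is locally constant.
\item The function $\mu^\zeta$ is Morse--Bott with critical set $M^\zeta$, and $e_\zeta$ vanishes on $M^\zeta$.
\item $M^\zeta$ is a GC submanifold. Its eigenbundle is the part of $L|_{M^\zeta}$ fixed by $T_\zeta$.
\end{enumerate}
\end{proposition}

Part (1) is the maximum principle \cite[Lemma 5.5]{BL10}, since $d_Lh=0$ says that $\operatorname{Re}h$ is a moment map for the trivial circle action, with moment one form $d\operatorname{Im}h$. Parts (2) and (3) are \cite[Proposition 1.1, Corollary 5.9, Proposition 4.2]{BL10}.

Each component of $M^\zeta$ is a Hamiltonian $G_\zeta$-manifold. The linearization of $\zeta_M$ at $x\in M^\zeta$ is $-\beta_x\circ\Hess_x\mu^\zeta$. Therefore
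\begin{equation}\label{normal}
\text{the $T_\zeta$-invariant complement of $T_xM^\zeta$ lies in $\im\beta_x$.}
\end{equation}

Suppose that $G$ acts freely on $Z=\mu^{-1}(0)$. Let $K\subset L|_Z$ be the span of the $e_\xi$, and put $L_Z=L\cap\rho^{-1}(T_\C Z)$. The quotient $M_0=Z/G$ has the Courant algebroid and GC structure
\begin{equation}\label{reduction}
E_0=\big((K+\bar K)^\perp/(K+\bar K)\big)/G,\qquad L_0=(L_Z/K)/G .
\end{equation}
The bracket is induced by the bracket of invariant sections \cite{BCG07}. A connection identifies $E_0$ with the $\tilde H$-twisted Courant algebroid of \cite{LT06}. The quotient $M_a$ is obtained by the shifting trick, as the quotient at zero of the product of $M$ with the symplectic manifold $\cO_{-a}$.

\subsection{Equivariant Lie algebroid cohomology}

Let $A$ denote either $L$ or $T_\C M$. In the second case put $e_\xi=\xi_M$. The Cartan complex of $A$ is
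\[
\Omega_G(A)=(\Omega(A)\otimes S\g^*)^G,\qquad (d_Gc)(\xi)=d_Ac(\xi)-\iota_{e_\xi}c(\xi),
\]
with $\g^*$ in degree two. Equivariant differential forms act on it through $\rho^*$. We write $H(V;A)$ and $H_G(V;A)$ for the cohomology over an open set $V$. For a compact set $C$, the symbols $H(C;A)$ and $H_G(C;A)$ refer to \emph{germs} of cochains along $C$.

An equivariant quasi-isomorphism between such complexes, or between their mapping cones, induces a quasi-isomorphism of Cartan complexes. To see this, filter by polynomial degree. Averaging a primitive shows that the invariant part of an acyclic complex is acyclic. We use this principle without further comment.

By Abouzaid and Boyarchenko \cite{AbB06}, a neighborhood of any $x\in M$ is, after a $B$-transform, a product $S\times W$. Here $S$ is symplectic and $T_xS=\im\beta_x$. Thus $A\cong T_\C S\times A_W$ for a Lie algebroid $A_W$ on $W$. We need only the following consequence.

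\begin{lemma}\label{local}
For each subspace $N\subset\im\beta_x$ there is a submersion $\varpi$ from a neighborhood of $x$ to a manifold $Q$, with $\ker d\varpi_x=N$, such that $A$ is the pullback under $\varpi$ of a Lie algebroid on $Q$.
\end{lemma}

\begin{proof}
Combine the projection to $W$ with suitable coordinates on $S$.
\end{proof}

In such a chart the cochains are differential forms along the fibers of $\varpi$, with parameters and coefficients on $Q$. So homotopy invariance and the Thom isomorphism hold fiberwise over $Q$.

Call a submanifold $Z$ a \emph{transversal} if $T_xZ+\im\beta_x=T_xM$ for all $x\in Z$. Then $A_Z=A\cap\rho^{-1}(T_\C Z)$ is a Lie algebroid on $Z$.

\begin{lemma}\label{trans}
If $Z$ is a transversal and $C\subset Z$ is compact, then restriction gives $H(C;A)\cong H(C;A_Z)$. The same holds equivariantly if $Z$ and $C$ are invariant.
\end{lemma}

\begin{proof}
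Apply Lemma \ref{local} with $N$ complementary to $T_xZ$. The fiberwise Poincar\'e lemma shows that restriction is a quasi-isomorphism on stalks, and the sheaves are fine.
\end{proof}

By \eqref{normal}, $M^\zeta$ is a transversal. The bundle $L_{M^\zeta}$ contains the eigenbundle of $M^\zeta$ and has the same rank, so the two agree.

If $G$ acts freely on $Z=\mu^{-1}(0)$, then $Z$ is a transversal, because $\beta(d\mu^\xi)\neq0$ along $Z$ for $\xi\ne0$. The basic subcomplex of $\Omega(L_Z)$ is $\Omega(L_0)$. A connection gives the Cartan map $\Omega_G(L_Z)\to\Omega(L_0)$, which is a quasi-isomorphism and is the identity on basic cochains \cite[Chapter 5]{GS99}. Its composite with restriction to $Z$ is the \emph{Kirwan map}
\[
\kappa:\Omega_G(L)\to\Omega(L_0).
\]

Finally, write a cochain of degree three as $c=c_3+c_1$, where $c_1:\g\to\Omega^1(A)$. Since $e_\zeta$ vanishes on $M^\zeta$, the formula
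\[
\sigma_\zeta[c]=\big[\,c_1^\zeta|_{A_{M^\zeta}}\big]
\]
defines a map $\sigma_\zeta:H^3_G(M;A)\to H^1(A_{M^\zeta})$. It also makes sense for germs. We put
\[
\mathcal N=\bigcap_{\zeta\in\g}\ker\sigma_\zeta\subset H^3_G(M;A).
\]

\section{Morse theory}\label{morse}

This section proves the following two results. In the first, $0$ need not be a regular value.

\begin{theorem}\label{kirwan}
Suppose that $\mu^{-1}(0)\neq\emptyset$. The restriction map
\[
H^k_G(M;A)\to H_G^k(\mu^{-1}(0);A)
\]
has the following properties.
\begin{enumerate}
\item It is bijective for $k=0$ and injective for $k=1$.
\item It is surjective for $k=2$, and its kernel has the same dimension for $A=L$ as for $A=T_\C M$.
\item For $k=3$ it is injective on $\mathcal N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{forget}
The forgetful map $H^k_G(M;A)\to H^k(M;A)$ also has properties {\rm(2)} and {\rm(3)}.
\end{theorem}

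Identify $\g^*$ with $\g$ by an invariant inner product. Put $f=\frac12|\mu|^2$, and let $M_{<c}$ and $M_{\le c}$ be its sublevel sets. Put $C_\zeta=M^\zeta\cap\mu^{-1}(\zeta)$.

\begin{lemma}\label{crit}
The critical set of $f$ is a finite disjoint union of sets $G\cdot C_\zeta$. At every other point $x$, the form $df_x$ is nonzero on $\im\beta_x$.
\end{lemma}

\begin{proof}
Let $\zeta=\mu(x)$. Then $df_x=d\mu^\zeta_x$ and $\beta(df_x)=-\zeta_M(x)$. If $\zeta_M(x)\neq0$, then $df_x$ is nonzero on $\im\beta_x$. Otherwise $df_x=0$ by Proposition \ref{nitta}.

In the second case, move $x$ so that $\zeta$ lies in the Lie algebra of a fixed maximal torus $T$. Let $T_x$ be the identity component of the stabilizer of $x$ in $T$. Then $\zeta\in\mathfrak t_x$, so $\zeta$ is the value at $x$ of the projection of $\mu$ to $\mathfrak t_x$. This projection is locally constant on $M^{T_x}$, and only finitely many groups $T_x$ occur. Hence only finitely many $\zeta$ occur.
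\end{proof}

Fix $\zeta\neq0$ with $C_\zeta\ne\emptyset$, and put $c=\frac12|\zeta|^2$. Let $Y$ be the preimage under $\mu$ of a small ball about $\zeta$ in $\g_\zeta$. By equivariance, $Y$ is a submanifold and $G\times_{G_\zeta}Y$ is an open neighborhood of $G\cdot C_\zeta$. Since $\mu(M^\zeta)\subset\g_\zeta$, the set $Y\cap M^\zeta$ is open in $M^\zeta$.

\begin{lemma}\label{minimal}
There is an invariant cooriented submanifold $\Sigma$, of even and locally constant codimension, that contains a neighborhood of $C_\zeta$ in $M^\zeta$ and has the following properties.
\begin{enumerate}
\item $f\geq c$ on $\Sigma$.
\item At each $x\in G\cdot C_\zeta$, the space $T_x\Sigma$ has a complement $N_x^-\subset\im\beta_x$ on which $\Hess_xf$ is negative definite.
\item At each $x\in C_\zeta$, the element $\zeta$ acts invertibly on $T_xM/T_x\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the $T_\zeta$-invariant complement of $TM^\zeta$ in $TY$, along $Y\cap M^\zeta$. For $\eta\in\g$, the function $\eta_M(\mu^\zeta)=\pm\mu^{[\eta,\zeta]}$ vanishes on $Y$. So $N$ is orthogonal to the $G$-orbit directions with respect to $\Hess\mu^\zeta$. By Proposition \ref{nitta}(2), this Hessian is therefore nondegenerate on $N$.

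Split $N=N^+\oplus N^-$, invariantly under $G_\zeta$, into positive and negative parts. The element $\zeta$ acts invertibly on $N^-$, and its polar part is an invariant complex structure. So $N^-$ is oriented and has even rank.

Let $\Sigma'\subset Y$ be the exponential of a small invariant neighborhood of $C_\zeta$ in $N^+$, and put $\Sigma=G\cdot\Sigma'$. We have $\mu^\zeta\ge|\zeta|^2$ on $\Sigma'$, and
\[
f=c+(\mu^\zeta-|\zeta|^2)+\tfrac12|\mu-\zeta|^2 .
\]
This proves (1). Since $\mu|_Y$ is $T_\zeta$-invariant, $d\mu$ vanishes on $N$. Hence $\Hess f=\Hess\mu^\zeta$ on $N_x^-$ for $x\in C_\zeta$. Together with \eqref{normal} this proves (2), and (3) is clear.
\end{proof}

For a critical value $c>0$, let $C^\lambda$ be the part of the critical set in $f^{-1}(c)$ along which the corresponding $\Sigma$ has codimension $\lambda$. These are disjoint compact invariant sets. Let $\tau$ be an equivariant Thom form of $\Sigma$.

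\begin{lemma}\label{gysin}
If $c<c'$ are consecutive critical values, then restriction gives $H_G(M_{<c'};A)\cong H_G(M_{\le c};A)$. For each critical value $c>0$ there is an exact sequence
\[
\cdots\to\bigoplus_\lambda H_G^{k-\lambda}(C^\lambda;A)\xrightarrow{\ j\ }H^k_G(M_{\leq c};A)\to H_G^k(M_{<c};A)\to\cdots
\]
in which the germ of $j(\sum a_\lambda)$ along $C^\lambda$ is $\tau a_\lambda$.
\end{lemma}

\begin{proof}
For $t\in\R$, let $\mathcal R_t$ be the complex of fine sheaves whose sections over $V$ form the mapping cone that computes $H(V,V\cap M_{<t};A)$. Its stalks are acyclic on $M_{<t}$.

Let $x\in f^{-1}(t)$ be a regular point. By Lemma \ref{crit}, we can apply Lemma \ref{local} to a line on which $df_x\ne0$. In the coordinates $(f-t,\varpi)$, the inclusion of $M_{<t}$ is a fiberwise homotopy equivalence. So the stalk of $\mathcal R_t$ at $x$ is acyclic.

The noncharacteristic deformation lemma \cite[Proposition 2.7.2]{KS90} says that, when these stalks are acyclic for all $t\in(c,c')$, the maps $H(M_{<c'};A)\to H(M_{<t};A)$ are isomorphisms. Letting $t$ decrease to $c$ proves the first assertion.

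Now let $x\in C^\lambda$, and apply Lemma \ref{local} to $N_x^-$. Complete $\varpi$ to a coordinate system $(u,\varpi)$, with $u\in\R^\lambda$ and $\Sigma=\{u=0\}$. Near $x$ the function $f$ is strictly concave in $u$. So $x$ has a basis of neighborhoods $D\times Q$, with $D$ a ball, such that $f<c$ near $\partial D\times Q$. By Lemma \ref{minimal}(1), the set $\{f\geq c\}$ meets each fiber in a compact convex set that contains $u=0$. Hence the inclusion
\[
(D\times Q)\cap M_{<c}\subset(D\setminus0)\times Q
\]
is a fiberwise homotopy equivalence. It follows that multiplication by the Thom class of $\Sigma$ is a quasi-isomorphism, of degree $\lambda$, from the stalk of $\Omega(A)$ at $x$ to the stalk of $\mathcal R_c$.

Thus the cohomology sheaves of $\mathcal R_c$ on $M_{\le c}$ are supported on $\bigcup C^\lambda$, and restriction to this set is an isomorphism on cohomology. Represent the equivariant Thom class by a relative cocycle for the pair $(V,V\setminus\Sigma)$, where $V$ is a tubular neighborhood of $\Sigma$. Since $V\cap M_{<c}\subset V\setminus\Sigma$, multiplication by this cocycle maps the Cartan complex of germs along $C^\lambda$ to that of $\mathcal R_c$. By the computation of stalks, it is a quasi-isomorphism on the associated graded complexes for polynomial degree. Therefore
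\[
H^k_G(M_{\le c},M_{<c};A)\cong\bigoplus_\lambda H_G^{k-\lambda}(C^\lambda;A),
\]
and the exact sequence is that of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kirwan}]
We pass through the critical values in increasing order, starting from $M_{\le0}=\mu^{-1}(0)$. We omit $A$ from the notation.

\emph{Degrees zero and one.} The map $j$ is injective on $H_G(C^0)$, since $\tau=1$ there. All $\lambda$ are even, so each map $H^0_G(M_{\le c})\to H_G^0(M_{<c})$ is onto, with kernel $H^0_G(C^0)$. But $H^0_G(M)=\C$ by Proposition \ref{nitta}(1), and $H^0_G(\mu^{-1}(0))\neq0$. So $C^0$ is empty for every $c>0$. This proves (1).

From now on only $C^2$ matters. Near $C^2$, write $\tau=\tau_2+\tau_0$, where $\tau_0$ is a $\g^*$-valued function. Near $C_\zeta\cap C^2$, the restriction $w$ of $\tau_0^\zeta$ to $M^\zeta$ is locally constant. Up to a universal factor it is the weight of $\zeta$ on the normal plane of $\Sigma$. So $w$ is nowhere zero, by Lemma \ref{minimal}(3).

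\emph{Degree three.} We claim that if $a\in H^1_G(C^2)$, and the germ of $\sigma_\zeta(j(a))$ along $C_\zeta\cap C^2$ vanishes for each $\zeta$, then $a=0$.

The class $a$ is represented by an invariant closed $1$-cochain with $\iota_{e_\xi}a=0$ for all $\xi$. The germ in question is the class of $w\,a|_{A_{M^\zeta}}$. So $a|_{A_{M^\zeta}}$ is exact near $C_\zeta\cap C^2$. By Lemma \ref{trans}, $a=d_Ah$ on a neighborhood of $C_\zeta\cap C^2$ in $M$.

Average $h$ over $G_\zeta$, restrict it to $Y$, and extend the result to a $G$-invariant function $\tilde h$. Along $Y$, the cochain $a-d_A\tilde h$ vanishes on $\rho^{-1}(T_\C Y)$ and on all the $e_\xi$. These span $A|_Y$. By invariance, $a=d_A\tilde h$ near $G\cdot(C_\zeta\cap C^2)$. This proves the claim.

Suppose that a class in $\mathcal N$ vanishes on $M_{<c}$. On $M_{\le c}$ it equals $j(a)$ for some $a\in H_G^1(C^2)$, and $a=0$ by the claim. Induction on $c$ proves (3).

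\emph{Degree two.} The claim shows that $j$ is injective in degree three. So every map $H^2_G(M_{\le c})\to H^2_G(M_{<c})$ is onto, and its kernel is $j(H_G^0(C^2))$.

The map $j$ is injective here too. Indeed, if $\tau h=d_Ga$ near $C^2$, then $wh=-\iota_{e_\zeta}a=0$ on $M^\zeta$ near $C_\zeta\cap C^2$. Lemma \ref{trans} and invariance then give $h=0$.

It remains to compute $H^0_G(C^2)$. Apply (1) to each component of $M^\zeta$, with group $G_\zeta$ and moment map $\mu-\zeta$. It shows that an invariant closed function near $C^2$ is locally constant on $M^\zeta$ near $C_\zeta\cap C^2$. By Lemma \ref{trans} and invariance, the function is locally constant near $C^2$. So $H^0_G(C^2)$ is the space of locally constant functions on $C^2$. It is finite dimensional and does not depend on $A$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{forget}]
The connected group $G$ acts trivially on the finite dimensional space $H(M;A)$, by Cartan's formula for $e_\xi$. We first prove the following statement.
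\begin{itemize}
\item[$(*)$] Let $c_1:\g\to\Omega^1(A)$ be equivariant and $d_A$-closed. If $c_1^\zeta$ is exact on $M^\zeta$ for all $\zeta$, then $c_1=d_A\nu$ for an equivariant $\nu:\g\to\Omega^0(A)$.
\end{itemize}
The induced map $\g\to H^1(M;A)$ vanishes on $[\g,\g]$. By averaging, it is enough to show that $a=c_1^\zeta$ is exact when $\zeta$ generates a central circle $S$.

The function $\iota_{e_\zeta}a$ is closed, hence constant, and it vanishes on $M^\zeta\neq\emptyset$. So $a$ defines a class in $H^1_S(M;A)$. By Lemma \ref{trans}, this class vanishes along the minimum set of $\mu^\zeta$. Theorem \ref{kirwan}(1), applied to $S$ and $\mu^\zeta-\min\mu^\zeta$, shows that $a$ is exact. This proves $(*)$.

Let $\epsilon$ be an invariant closed $2$-cochain. Applying $(*)$ to $c_1^\xi=\iota_{e_\xi}\epsilon$ gives a cocycle $\epsilon+\nu$. So the forgetful map is onto in degree two.

A class in its kernel is represented by some $\nu$ with $d_A\nu=0$, that is, by a constant in $(\g_\C^*)^G$. If this constant equals $d_Ga$, then $\nu^\zeta$ vanishes on $M^\zeta\ne\emptyset$ for every $\zeta$, so $\nu=0$. Hence the kernel is $(\g^*_\C)^G$ for both choices of $A$.

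Finally, a class in the kernel in degree three has a representative with $c_3=0$. If it lies in $\mathcal N$, then it vanishes by $(*)$.
\end{proof}

\section{Hamiltonian deformations}\label{ham}

From now on $A=L$, unless we say otherwise. The operator $\iota_{e_\xi}$ is a constant multiple of $[\mu^\xi,\cdot\,]$. So the Schouten bracket, extended linearly over $S\g^*$, makes $\Omega_G(L)$ a differential graded Lie algebra.

An element of degree two is $x=\epsilon+\nu$, with $\epsilon\in\Omega^2(L)^G$ and $\nu:M\to\g^*_\C$ equivariant. Its curvature is $R(x)=d_Gx+\frac12[x,x]=R_3+R_1$. Here $R_3=R(\epsilon)$, and $R_1^\xi=d_L\nu^\xi-\iota_{e_\xi+d_{\bar L}\nu^\xi}\epsilon$. Equivalently,
\begin{equation}\label{rone}
R_1^\xi(l)=\langle e_\xi+d\nu^\xi,\hat l\,\rangle .
\end{equation}

\begin{lemma}\label{mc}
If $x$ is small and $R(x)=0$, then $L_\epsilon$, $\mu-\operatorname{Im}\nu$ and $\alpha+d\operatorname{Re}\nu$ form a Hamiltonian structure.
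\end{lemma}

\begin{proof}
The bundle $L_\epsilon$ is invariant and integrable. By \eqref{rone} it contains $e_\xi+d\nu^\xi$, which is the moment map condition. The form $H+\alpha$ changes by the equivariantly exact form $d_G\operatorname{Re}\nu$.
\end{proof}

In each degree, $\Omega_G(L)$ consists of the invariant sections of a bundle of finite rank. Choose invariant metrics. The operator $d_G$ differs from $d_L\otimes1$ by a term of order zero, so its Laplacian is elliptic and commutes with $G$. Since $d_G^2=0$ on invariant sections, Hodge theory holds for $\Omega_G(L)$.

Formulas \eqref{kuranishi} and \eqref{bianchi} therefore apply with $d=d_G$. For the rest of Sections \ref{ham} and \ref{main} we use the resulting germs
\[
x(v)=\epsilon(v)+\nu(v),\qquad \Phi(v)\in H^3_G(M;L),\qquad R(x(v))=P(v)\Phi(v),
\]
where $v\in H^2_G(M;L)$. Let $\Kur_G(M)$ be the germ defined by $\Phi$. By Lemma \ref{mc}, it parametrizes Hamiltonian structures.

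The next result says that the maps $\sigma_\zeta$ annihilate obstructions.

\begin{proposition}\label{semi}
For each $\zeta\in\g$ there is a holomorphic germ of linear maps $S_\zeta(v):H^3_G(M;L)\to H^1(L_{M^\zeta})$ such that
\[
S_\zeta(0)=\sigma_\zeta\qquad\text{and}\qquad S_\zeta(v)\Phi(v)=0.
\]
\end{proposition}

\begin{proof}
Put $F=M^\zeta$ and $n=\nu^\zeta|_F$. If $l\in L_F$, then $\hat l$ is fixed by $T_\zeta$, so $\rho(\hat l)$ is tangent to $F$. Since $e_\zeta=0$ on $F$, formula \eqref{rone} becomes
\[
R_1^\zeta(l)=(d_{L_F}n)(l)+dn(\rho\,\iota_l\epsilon).
\]

Now use Hodge theory on the compact GC manifold $F$. The harmonic part of $n$ is locally constant, by Proposition \ref{nitta}(1). So the full differential of $n$ is determined by $d_{L_F}n$:
\[
dn=d\,d_{L_F}^*\cG\,(d_{L_F}n).
\]
Consequently
\[
R_1^\zeta|_{L_F}=(1+D_\epsilon)\,d_{L_F}n,
\]
where $D_\epsilon$ is bounded on H\"older spaces and depends linearly on $\epsilon$. For $\phi\in H^3_G(M;L)$, define
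\[
S_\zeta(v)\phi=\Pi\,(1+D_{\epsilon(v)})^{-1}\big((P(v)\phi)_1^\zeta|_{L_F}\big).
\]
Then $S_\zeta(0)=\sigma_\zeta$, and $S_\zeta(v)\Phi(v)=\Pi\,d_{L_F}n=0$.
\end{proof}

\begin{proposition}\label{compare}
Let $X$ be a compact GC manifold with eigenbundle $L_X$. Let $y$ be a holomorphic germ on $H^2_G(M;L)$ with values in $\Omega^2(L_X)$, such that $y(0)=0$ and $y(v)$ is smooth for small $v$. Suppose that
\begin{enumerate}
\item $R(y(v))=Q(v)\Phi(v)$ for a holomorphic germ $Q$ of linear maps;
\item $\Pi\circ dy(0)$ maps onto $H^2(L_X)$;
\item $\Pi\circ Q(0)$ is injective on $\mathcal N$.
\end{enumerate}
Then $\Kur_G(M)\cong\Kur(X)\times\C^m$, where $m=\dim H^2_G(M;L)-\dim H^2(L_X)$. Moreover, every GC structure on $X$ sufficiently close to the given one is equivalent to $(L_X)_{y(v)}$ for some $v\in\Kur_G(M)$, and $v\to0$ as the structure tends to the given one.
\end{proposition}

\begin{proof}
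Choose finitely many $\zeta_i$ with $\mathcal N=\bigcap\ker\sigma_{\zeta_i}$. The linear map
\[
\big(\Pi Q(v),S_{\zeta_1}(v),S_{\zeta_2}(v),\dots\big)
\]
is injective at $v=0$, so it has a holomorphic left inverse near $0$. By Proposition \ref{semi}, it sends $\Phi(v)$ to $(\Psi(v),0,0,\dots)$, where $\Psi=\Pi R(y)$.

Hence $\Phi$ and $\Psi$ are holomorphic matrix multiples of one another. They define the same complex space, and $R(y)$ is a holomorphic multiple of $\Psi$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{The main theorems and an application}\label{main}

We apply Proposition \ref{compare} three times. Write $b_2^G=\dim H^2_G(M;\C)$.

\begin{proof}[Proof of Theorem \ref{stab}]
Take $X=M$ and $y(v)=\epsilon(v)$. Then $R(y)$ is the component $R_3$ of $P(v)\Phi(v)$. The maps in conditions (2) and (3) of Proposition \ref{compare} are the forgetful maps, so these conditions hold by Theorem \ref{forget}. The theorem now follows from Proposition \ref{compare} and Lemma \ref{mc}.
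\end{proof}

The kernel of the forgetful map in degree two has the same dimension as in de Rham cohomology. So the same argument gives
\begin{equation}\label{first}
\Kur_G(M)\cong\Kur(M)\times\C^{\,b_2^G-b_2(M)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{surj}]
Put $Z=\mu^{-1}(0)$. We must define the reduction of $x(v)$ holomorphically in $v$, and also for those $v$ with $\Phi(v)\neq0$. We do this in three steps.

\emph{Step 1: removing $\nu$ near $Z$.} Choose an equivariant $\g$-valued $1$-form $\theta$ on $M$ that is a connection near $Z$. Let $\nu^\theta$ be the invariant complex $1$-form obtained by pairing $\nu$ with $\theta$, and put $b=d\nu^\theta$. The map $e^b(X+a)=X+a+\iota_Xb$ is an equivariant automorphism of the complex Courant algebroid $E$. Define $x'=\epsilon'+\nu'$ by
\[
L_{\epsilon'}=e^bL_\epsilon,\qquad \nu'^{\,\xi}=\nu^\xi-\nu^\theta(\xi_M).
\]
Then $x'$ is a holomorphic germ, $\nu'=0$ near $Z$, and
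\begin{equation}\label{firstorder}
x'=x+d_G(\rho^*\nu^\theta)+O(|v|^2).
\end{equation}

By the invariance of $\nu^\theta$, we have $e^b(e_\xi+d\nu^\xi)=e_\xi+d\nu'^{\,\xi}$. So \eqref{tensor} and \eqref{rone} show that $R(x')$ is the pullback of $R(x)$ under the bundle automorphism
\[
L\cong L_{\epsilon'}\xrightarrow{\ e^{-b}\ }L_\epsilon\cong L .
\]
This automorphism is holomorphic in $v$ and is the identity at $v=0$. Thus $R(x')=P'(v)\Phi(v)$, where $P'(0)$ is the inclusion of the harmonic cochains.

\emph{Step 2: horizontal projection.} Work near $Z$, where $R_1(x')^\xi=-\iota_{e_\xi}\epsilon'$. Let $\epsilon''$ be the horizontal part of $\epsilon'$ with respect to the connection $\rho^*\theta$. Then $\iota_{e_\xi}\epsilon''=0$ for all $\xi$, and $\epsilon''-\epsilon'=B\,R_1(x')$ for a fixed equivariant bundle map $B$. In the Cartan complex we have
\[
R(\epsilon'')=R(x')+d_G(\epsilon''-\epsilon')+\tfrac12[\epsilon'+\epsilon'',\epsilon''-\epsilon'].
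\]
Therefore
\begin{equation}\label{pp}
R(\epsilon'')=P''(v)\Phi(v),\qquad P''(0)\phi=\phi+d_G(B\phi_1),
\end{equation}
for a holomorphic germ $P''$.

\emph{Step 3: descent.} The restriction of $\epsilon''$ to $L_Z$ is basic, so it descends to an element $y(v)\in\Omega^2(L_0)$. For $l\in L_Z$, the vector $l+\iota_l\epsilon''$ lies in $(K+\bar K)^\perp$. Under \eqref{reduction} these vectors descend to the graph $(L_0)_{y(v)}$.

The bracket on $E_0$ is induced by that of invariant sections. So \eqref{tensor} shows that the restriction of $R(\epsilon'')$ to $L_Z$ is the pullback of $R(y)$. The Cartan map is the identity on basic cochains, and hence
\[
R(y(v))=\kappa P''(v)\Phi(v).
\]
This is condition (1) of Proposition \ref{compare}.

By \eqref{pp}, the map in condition (3) is the Kirwan map in degree three. By \eqref{firstorder}, the linear part of $x'$ is a cocycle cohomologous to $v$. Near $Z$ it has no $\g^*$-component, so it is basic there. Hence the map in condition (2) is the Kirwan map in degree two. Both conditions therefore follow from Theorem \ref{kirwan} and Lemma \ref{trans}.

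Finally, let $v\in\Kur_G(M)$ be small. Then $R(x')=0$, and $\epsilon''=\epsilon'$ near $Z$. By Lemma \ref{mc}, $x'$ defines a Hamiltonian structure on $M$. Its moment map and moment one form agree with $\mu$ and $\alpha$ near $Z$. Since $\nu'$ is small, its zero level is exactly $Z$, and its quotient is $(L_0)_{y(v)}$. Proposition \ref{compare} completes the proof.
\end{proof}

By Theorem \ref{kirwan}(2), this argument also gives
\begin{equation}\label{second}
\Kur_G(M)\cong\Kur(M_0)\times\C^{\,b_2^G-b_2(M_0)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{kur}]
For $X=M_0$, combine \eqref{first} and \eqref{second}.

In case (b), replace $G$ by the circle generated by $\zeta$, and shift the moment map so that $X=\mu^{-1}(0)$. Then $X$ is a union of components of $M^\zeta$. The circle acts trivially on $A_X$, and $e_\zeta=0$ on $X$. So Lemma \ref{trans} gives
\[
H^2_G(X;A)=H^2(A_X)\oplus H^0(A_X),\qquad H^3_G(X;A)=H^3(A_X)\oplus H^1(A_X).
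\]
The last summand is recorded by $\sigma_\zeta$. Also $H^0(A_X)=\C$, by Theorem \ref{kirwan}(1).

Take $y(v)=\epsilon(v)|_{L_X}$. Its graph is the invariant part of $L_{\epsilon(v)}|_X$, so $R(y)=R_3|_{L_X}$ by \eqref{tensor}. Theorem \ref{kirwan} gives the remaining hypotheses of Proposition \ref{compare}, and it shows that $m=b_2^G-b_2(X)$. Comparison with \eqref{first} proves (b).

For a general orbit, apply the case of level zero to $M\times\cO_{-a}$. This compares $\Kur(M_a)$ with $\Kur(M\times\cO_{-a})$. Next let a generic circle act on the factor $\cO_{-a}$ alone. The minimum set of its moment map is $M\times\{\mathrm{pt}\}$, so (b) compares $\Kur(M\times\cO_{-a})$ with $\Kur(M)$. The differences of Betti numbers add.
\end{proof}

If the action on $\mu^{-1}(0)$ is not free, the quotient may be singular. We can still deform the Hamiltonian structure in a neighborhood of $\mu^{-1}(0)$. Let $\mathrm{Def}_0$ be the deformation functor, on local Artin $\C$-algebras, of the differential graded Lie algebra of germs of $\Omega_G(L)$ along $\mu^{-1}(0)$.

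\begin{theorem}\label{sing}
If $\mu^{-1}(0)\ne\emptyset$, then restriction of $x(v)$ defines a smooth morphism from the completion of $\Kur_G(M)$ to $\mathrm{Def}_0$. In particular, up to gauge equivalence, every formal Hamiltonian deformation near $\mu^{-1}(0)$ extends to $M$.
\end{theorem}

\begin{proof}
Let $\Lambda'\to\Lambda$ be a small extension with kernel $I$. Let $s$ be a $\Lambda$-point of $\Kur_G(M)$, and let $z$ be a Maurer--Cartan germ over $\Lambda'$ that lifts the germ of $x(s)$. Since gauge transformations lift, it is enough to lift $s$ compatibly with the gauge class of such a $z$.

Choose any lift $s'$ of $s$ to $H^2_G(M;L)\otimes\mathfrak m_{\Lambda'}$. Then $\Phi(s')\in H^3_G(M;L)\otimes I$. Since $\mathfrak m_{\Lambda'}I=0$, we have $R(x(s'))=\Phi(s')$, and Proposition \ref{semi} gives $\Phi(s')\in\mathcal N\otimes I$. Near $\mu^{-1}(0)$ this cocycle equals $d_G(x(s')-z)$. So $\Phi(s')=0$, by Theorem \ref{kirwan}(3).

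Now $x(s')-z$ is a cocycle with coefficients in $I$. By Theorem \ref{kirwan}(2), we can change $s'$ by an element of $H^2_G(M;L)\otimes I$ so that this cocycle becomes exact. Then the germ of $x(s')$ is gauge equivalent to $z$.
\end{proof}

As an application, unobstructedness can be tested on a manifold of much lower dimension.

\begin{corollary}
Consider $M$ together with all the manifolds $X$ of Theorem \ref{kur}. The number $\dim H^2(L)-b_2$ is the same for all of them. If one of them has a smooth Kuranishi space, then so do all the others. This is the case if some $X$ has real dimension at most two, or is a compact K\"ahler manifold with trivial canonical bundle, carrying its untwisted GC structure of complex type.
\end{corollary}

\begin{proof}
The embedding dimension of a Kuranishi space is $\dim H^2(L)$. So the first two assertions follow from Theorem \ref{kur}. If $\dim X\le2$, then $\Omega^3(L_X)=0$. In the K\"ahler case, $\Omega(L_X)$ is the Dolbeault complex of polyvector fields, which is unobstructed by \cite{BK98}.
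\end{proof}

\appendix

\section{A criterion for completeness}\label{app}

The following criterion recognizes a Kuranishi family, up to smooth factors, without a gauge condition. The proof uses the standard methods of \cite{Ku65,Sc68}.

\begin{proposition}\label{criterion}
Let $X$ be a compact GC manifold with eigenbundle $L$, and let $W$ be a finite dimensional complex vector space. Let $y$ be a holomorphic germ on $W$ with values in $\Omega^2(L)$, such that $y(0)=0$ and $y(v)$ is smooth for small $v$. Put $\Psi=\Pi R(y)$, and let $S$ be the germ defined by $\Psi$. Suppose that
\begin{itemize}
\item[(a)] $R(y)=Q\Psi$ for a holomorphic germ $Q$ of linear maps $H^3(L)\to\Omega^3(L)$;
\item[(b)] $\Pi\circ dy(0):W\to H^2(L)$ is onto.
\end{itemize}
Then $S\cong\Kur(X)\times\C^m$, where $m=\dim W-\dim H^2(L)$. Every GC structure sufficiently close to the given one is equivalent to $L_{y(v)}$ for some $v\in S$, and $v\to0$ as the structure tends to the given one.
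\end{proposition}

\begin{proof}
Write $d=d_L$. We have $d\Psi(0)=\Pi\circ d\circ dy(0)=0$. So the Zariski tangent space of $S$ is $W$, and by (a) the map $dy(0)$ takes values in cocycles.

\emph{The isomorphism.} By (a), $y$ defines a morphism from the completion of $S$ to the deformation functor of $\Omega(L)$. We show that this morphism is smooth.

Let $\Lambda'\to\Lambda$ be a small extension with kernel $I$, and let $s\in S(\Lambda)$. Let $z$ be a Maurer--Cartan element over $\Lambda'$ that lifts $y(s)$. Choose any lift $s'\in W\otimes\mathfrak m_{\Lambda'}$ of $s$. Then $\delta=y(s')-z$ has coefficients in $I$, so $R(y(s'))=d\delta$ and $\Psi(s')=0$. Hence $s'\in S(\Lambda')$, and $d\delta=0$ by (a). By (b), we can change $s'$ by an element of $W\otimes I$ so that $\delta$ becomes exact. This proves smoothness.

By \eqref{bianchi}, the same argument applies to the Kuranishi family. Its tangent map is bijective, so it is a hull. The base ring of a versal formal deformation is a power series ring over the hull (\cite{Sc68}, \cite{Stacks}). So the completions of $S$ and $\Kur(X)\times\C^m$ are isomorphic. Analytic germs with isomorphic completions are isomorphic \cite[Corollary 1.6]{Ar68}.

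\emph{Completeness.} Replace $W$ by a subspace on which $\Pi\circ dy(0)$ is bijective. Fix $k\ge2$, and write $\|\cdot\|_j$ for the $C^{j,1/2}$ norm.

We first fix a gauge, as in the proof of Theorem \ref{gual}. This step does not use integrability. For small $w\in\Omega^1(L)=\Gamma(\bar L)$, write $w+\bar w=Y+a$. The diffeomorphism $\exp Y$, defined by a Riemannian metric, combines with $da$ and with the transgression of the twisting form along the geodesics $\exp tY$ to give an automorphism of the Courant algebroid. With suitable signs, the pullback of $L_{y(v)}$ under this automorphism is the graph of
\[
y(v)+dw+\text{terms of higher order}.
\]
This expression is a nonlinear differential operator of first order in $w$.

By the implicit function theorem, there is a $C^1$ map $v\mapsto w(v)\in\im d^*$ into $C^{k+1,1/2}$, with $w(0)=0$, such that the transformed element $y'(v)$ satisfies $d^*y'(v)=0$. Each $w(v)$ is smooth, since it solves the elliptic equation $d^*y'+dd^*w=0$. The map $v\mapsto\Pi y'(v)$ has derivative $\Pi\circ dy(0)$ at the origin, so it is a local diffeomorphism.

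By \eqref{tensor}, $R(y')$ is the pullback of $R(y)$ under a bundle map that differs from the identity by $O(|v|)$. By (a), $R(y)=O(|\Psi(v)|)$ in every norm. Thus
\begin{equation}\label{est}
\|R(y')-R(y)\|_{k-1}\le C|v|\,|\Psi(v)|,\qquad\|R(y')\|_{k-1}\le C|\Psi(v)| .
\end{equation}

Let $h\in\Kur(X)$ be small, and let $z$ be the corresponding member of the Kuranishi family. Then $R(z)=0$, $d^*z=0$ and $\Pi z=h$. Choose $v$ with $\Pi y'(v)=h$, and put $\delta=y'(v)-z$. Then $d^*\delta=0$ and $\Pi\delta=0$, so $\|\delta\|_k\le C\|d\delta\|_{k-1}$. Also
\[
R(y')=d\delta+\tfrac12[y'+z,\delta],\qquad\|y'+z\|_k\leq C|v| .
\]
For small $v$ it follows that
\[
\|\delta\|_k\le C\|R(y')\|_{k-1}\le C|\Psi(v)|,\qquad|\Pi R(y')|\le C|v|\,|\Psi(v)| .
\]
Together with \eqref{est}, this gives $|\Psi(v)|\le C|v|\,|\Psi(v)|$. So $\Psi(v)=0$, and then $\delta=0$. Thus $v\in S$, and $L_z$ is equivalent to $L_{y(v)}$. Theorem \ref{gual} completes the proof.
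\end{proof}

\end{document}
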